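\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{\multimap}
\newcommand{\te}{\otimes}
\newcommand{\pl}{\oplus}
\newcommand{\bs}{\mathord{!}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\inp}{\kw{input}}
\newcommand{\cut}{\kw{cut}}
\newcommand{\iter}{\kw{iter}}
\newcommand{\lt}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\feeds}{\rhd_c}

\title{Deciding polynomial time\\ for affine structural recursion,\\ with a compilation into Soft lambda-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Soft lambda-calculus guarantees polynomial time, but it was left open which algorithms written by structural recursion can be programmed in it. We study an affine higher-order language in which words may be freely copied, joined and cut, and in which one may iterate at any type over any computed word. Its \emph{generic} semantics remembers the lengths of words and forgets their contents. We prove that it is decidable whether a program runs in polynomial time under this semantics. The programs that do are compiled, construct by construct, into Soft lambda-calculus. They include the usual insertion sort and compute all polynomial time functions. A slightly finer semantics makes the question undecidable, already at first order.
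\end{abstract}

\section{Introduction}

Implicit computational complexity looks for programming disciplines that certify a bound on resources. For polynomial time, one family of disciplines restricts recursion, at first order \cite{BC92} or at higher types \cite{Hof00,BNS00}. Another restricts duplication, as in the light and soft variants of linear logic \cite{Gir98,Laf04}. All of them capture the polynomial time \emph{functions}, yet they refuse ordinary \emph{algorithms}. The standard example is insertion sort, whose inner recursion runs over a list built by the outer one. Hofmann's type system \cite{Hof03} accepts this algorithm, at the price of forbidding data to grow.

Baillot and Mogbil \cite{BM04} introduced Soft lambda-calculus to study this problem in soft logic. They programmed insertion sort with recursive types and with counters managed by hand. They closed with two requests: a general method for compiling structural recursion into their calculus, and conditions on algorithms, possibly in terms of space, under which such programming is possible.

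No decidable condition can accept exactly the polynomial time programs. One can still ask for a condition that loses nothing once the contents of the data have been forgotten. Ben-Amram, Jones and Kristiansen \cite{BJK08} found one for first-order loop programs with addition, multiplication and nondeterministic choice. Later work added resets \cite{BA10}, flowcharts \cite{BP16} and tight bounds \cite{BH20}. These languages have no higher-order functions. Nor can they express that a datum is divided in two rather than copied, which is the reason why sorting is polynomial. Exact analyses of vector addition systems \cite{BCK18} account for such conservation, but not for copying. At higher types, the analyses we know of are either incomplete \cite{AKM10} or complete relative to an undecidable logic \cite{DG11}.

We give an exact and decidable condition in the setting of \cite{BM04}. Our language has affine functions of all orders, products, sums and unrestricted iteration. Its words can be copied, joined and cut. We prove the following.
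\begin{itemize}
\item It is decidable whether the data of a program, and equivalently its running time, are polynomially bounded in the generic semantics. When they are, a bound can be computed (Theorem~\ref{thm:main}).
\item A polynomial bound on the data is enough for a compositional translation into Soft lambda-calculus (Theorem~\ref{thm:compile}).
\item The first problem becomes undecidable if letters have length exactly one and loops are bounded by their argument alone (Theorem~\ref{thm:undec}). This holds already for the language of \cite{BJK08} with the constants $0$ and $1$, a case which to our knowledge was open.
\end{itemize}

There are two difficulties. At higher types, data cross the iterations of a loop in both directions, so a loop is no longer a sequence of state updates. And the two pieces of a cut compete for the same resource. We deal with the first by reading a run as a graph definable in monadic second-order logic (MSO), and with the second by routing a bounded number of independent flows through that graph.

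Several ingredients are borrowed. The abstraction by bounded nondeterministic loops comes from \cite{BJK08}. That flow analysis is exact on linear terms is shown in \cite{VHM07}, and paths are used to bound linear higher-order recursion in \cite{DL09}. Our first obstruction to polynomial growth is the familiar pattern for exponential ambiguity of automata \cite{WS91,GLN26}. The final decision step uses the theorem of Colcombet and L\"oding on cost functions \cite{CL10}. The clock in our translation follows Lafont \cite{Laf04}.

\textbf{Outline}. Section~\ref{sec:language} defines the language and its generic semantics, and Section~\ref{sec:plans} turns runs into graphs. Section~\ref{sec:bounds} characterizes and decides polynomial growth. The compilation is in Section~\ref{sec:compile}. Section~\ref{sec:examples} gives examples and the undecidability result.

\section{Affine structural recursion}\label{sec:language}

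Fix a finite ordered alphabet $\Sigma$, and let $\D$ be the type of words. Types and terms are given by:
\[
\begin{array}{rcl}
A,B &::=& \D \mid A\fm B \mid A\te B \mid A\pl B\\[2pt]
M,N,P &::=& x \mid \lambda x.M \mid (M\,N) \mid \tup{M,N} \mid \lt{\tup{x,y}}{M}N\\
&\mid& \kw{left}\,M \mid \kw{right}\,M \mid \kw{case}(M,\,x.N,\,y.P)\\
&\mid& \inp \mid \varepsilon \mid a \mid M\cdot N \mid \cut\,M \mid M\le N \mid \iter(M,\,N,\,x.P)
\end{array}
\]
The constants $\inp$, $\varepsilon$ and $a\in\Sigma$ have type $\D$. The \emph{join} $M\cdot N$, the \emph{cut} $\cut\,M$ and the \emph{test} $M\le N$ have operands of type $\D$. Their types are respectively $\D$, $\D\te\D$ and $\D\pl\D$. In $\iter(M,N,x.P)$ the \emph{bound} $M$ has type $\D$, while $N$, $x$, the \emph{step} $P$ and the whole term share an arbitrary type. The other constructs have their usual simple types. We write $\lt{x}{M}N$ for $((\lambda x.N)\,M)$, and use $\kw{if}$ and tuple patterns as abbreviations.

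\begin{definition}
A \emph{program} is a closed term of type $\D$ in which:
\begin{itemize}
\item a variable whose type is not $\D$ occurs at most once, except that both branches of a $\kw{case}$ may use it;
\item in $\iter(M,N,x.P)$, the free variables of $P$ other than $x$ have type $\D$.
\end{itemize}
\end{definition}

Programs are evaluated by value, from left to right. Values are words, abstractions, and pairs and injections of values. The constant $\inp$ yields the input word and a join is concatenation. A cut returns the first letter and the rest, or $\tup{\varepsilon,\varepsilon}$ on the empty word. A test compares lexicographically and returns $\kw{left}\,\varepsilon$ or $\kw{right}\,\varepsilon$. For a word $w$ and a value $V$, the term $\iter(w,V,x.P)$ reduces to
\begin{equation}\label{eq:unroll}
\lt{x}{V}\ \underbrace{\lt{x}{P}\cdots\ \lt{x}{P}}_{k\text{ times}}\ x
\end{equation}
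with $k=|w|$. Recursion on a list is obtained by keeping the list in $x$ and cutting it at each step. There are no tiers, and all primitive recursive functions can be written.

\begin{definition}
Let $n\ge1$. A \emph{generic run} with parameter $n$ is an evaluation in which words are replaced by natural numbers, with the following rules:
\begin{itemize}
\item $\inp$ and the letters yield any number at most $n$, and $\varepsilon$ yields $0$;
\item a join yields the sum of its operands;
\item $\cut\,m$ yields any pair $\tup{m',m''}$ with $m'+m''\le m$;
\item a test yields $\kw{left}\,0$ or $\kw{right}\,0$;
\item $\iter(m,V,x.P)$ reduces to (\ref{eq:unroll}) with any $k\le\max(m,n)$.
\end{itemize}
Let $S(n)$ be the supremum of the numbers produced in these runs. The program is \emph{generically polynomial} if $S$ is bounded by a polynomial.
\end{definition}

Replacing words by their lengths turns the actual run on $w$ into a generic run with $n=\max(1,|w|)$. The rule for $\kw{case}$ is unchanged, so finite control is treated exactly.

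The core language of \cite{BJK08} is a first-order fragment without cuts. In that language all values can be kept at least equal to $n$, so allowing $\max(m,n)$ iterations rather than $m$ makes no difference.

From now on we fix a program $\Pi$. We write $|\Pi|$ for its size and $h$ for the largest number of nested steps in it.

\section{Plans and flow graphs}\label{sec:plans}

We first separate the control of a run from the numbers it handles.

\begin{definition}
A \emph{resolution} of a term is obtained by making the following replacements throughout, where $u$ is a variable that is never used.
\begin{itemize}
\item $M\le N$ becomes $\lt{u}{M}\lt{u}{N}\kw{left}\,\varepsilon$, or the same with $\kw{right}$.
\item $\kw{case}(M,x.N,y.P)$ becomes $\lt{\kw{left}\,x}{M}N$ or $\lt{\kw{right}\,y}{M}P$.
\item $\iter(M,N,x.P)$ becomes a \emph{loop}
\[
\lt{u}{M}\lt{x}{N}\lt{x}{P_1}\cdots\ \lt{x}{P_k}x .
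\]
Its \emph{length} $k\ge0$ is arbitrary, and its \emph{iterations} $P_1,\dots,P_k$ are resolutions of $P$ chosen independently.
\end{itemize}
A \emph{plan} is a resolution of $\Pi$ whose evaluation never matches a pattern $\kw{left}$ against a value $\kw{right}$, or the converse.
\end{definition}

In a resolution, a variable not of type $\D$ has at most one occurrence. Evaluation therefore copies nothing but numbers, and each occurrence of a subterm is evaluated at most once. The course of the evaluation does not depend on the numbers. So it makes sense to say that an occurrence is \emph{executed}, or that it is executed before another.

The \emph{nodes} of a plan are the places where a number is produced. They are the executed occurrences of $\inp$ and of letters, which we call \emph{sources}, the executed occurrences of $\varepsilon$, the executed joins, and the two \emph{outputs} of each executed cut. Each operand of an executed join or cut is a copy of the number produced at one node, its \emph{origin}. The origin of the bound of an executed loop $\ell$ is written $b(\ell)$.

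The \emph{flow graph} has an edge to each join from each of its two origins, which gives two parallel edges if they coincide. It also has an edge from the origin of the operand of each cut to both outputs. Edges follow the order of execution, so the graph is acyclic.

\begin{definition}
An \emph{$n$-sizing} of a plan assigns a natural number $s(v)$ to each node $v$, as follows. Sources get at most $n$, occurrences of $\varepsilon$ get $0$, and a join gets the sum of its operands. The outputs of a cut get a total of at most its operand. The sizing is \emph{admissible} if each executed loop $\ell$ has length at most $\max(n,s(b(\ell)))$.
\end{definition}

\begin{lemma}\label{lem:plans}
$S(n)$ is the supremum of $s(v)$ over all plans, admissible $n$-sizings $s$ and nodes $v$.
\end{lemma}
\begin{proof}
A plan and an admissible sizing prescribe all the choices of a generic run. Conversely, a generic run never copies a function, except into two branches of which one is discarded. It therefore reaches at most once each test, $\kw{case}$ and $\iter$ of $\Pi$ or of a copy of a step made by (\ref{eq:unroll}). Record its choices there, and resolve the unreached occurrences arbitrarily, giving their loops length $0$. This is a plan, and the numbers produced by the run form an admissible sizing. \qed
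\end{proof}

\begin{remark}\label{rem:time}
Let the \emph{time} of a run be its number of steps plus the sum of the numbers it produces. The plan just built has size $O(\max(n,S(n))^h)$, and the number of steps is at most linear in this size. Hence $\Pi$ is generically polynomial if and only if its generic runs take polynomial time.
\end{remark}

We label each position of a resolution with its constructor, its type, its variable names and the position of $\Pi$ it comes from. Resolutions are then trees over a finite ranked alphabet. We write $\cut$ with two unary symbols, one for each output, so that nodes are positions of the tree.

\begin{lemma}\label{lem:mso}
The set of plans, the executed occurrences, the flow graph and the function $b$ are definable by MSO formulas computable from $\Pi$.
\end{lemma}

The proof is in Appendix~\ref{app:mso}. The types of the program play no further role in the analysis.

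\section{Bounds on the generic runs}\label{sec:bounds}

\subsection{Routings}

A \emph{routing} $R$ of a plan chooses one output for each cut, and deletes from the flow graph the edge to the other output. Let $p_R(v)$ be the number of paths from sources to $v$ in the remaining graph. Empty paths are allowed throughout.

\begin{lemma}\label{lem:routing}
Fix a plan.
\begin{enumerate}
\item For every $n$-sizing $s$ and node $v$, some routing $R$ satisfies $s(v)\le n\,p_R(v)$.
\item For all routings $R_1,\dots,R_K$ and every natural number $m$, the function $m\,(p_{R_1}+\dots+p_{R_K})$ is a $Km$-sizing.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a cut whose operand has origin $u$ and whose outputs are $o_1,o_2$, pick probabilities with $\rho_1+\rho_2=1$ and $s(o_i)\le\rho_i\,s(u)$. Choose $o_i$ with probability $\rho_i$, independently for different cuts. The number $p_R(u)$ depends only on cuts executed earlier, so $\mathbb{E}\,p_R(o_i)=\rho_i\,\mathbb{E}\,p_R(u)$. Induction along the execution gives $s(v)\le n\,\mathbb{E}\,p_R(v)$ for all $v$.

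(2) Each $p_R$ equals $1$ on sources and $0$ on $\varepsilon$. It is additive at joins and conserved at cuts. \qed
\end{proof}

Fix a routing $R$, and consider only paths in the routed graph. A node is \emph{live} if $p_R$ is positive on it. Let $J_R(v)$ be the set of joins that have two live operands and a path to $v$. Write $u\prec_R v$ if $u$ is live and there are at least two paths from $u$ to $v$. This is a strict partial order.

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item $p_R(v)\ge|J_R(v)|$.
\item If $u\prec_R v$ then $p_R(v)\ge2\,p_R(u)$.
\item If every $\prec_R$-chain ending in $v$ has at most $d$ nodes, then $p_R(v)\le(|J_R(v)|+1)^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $v$ is live. Unfold the live part of the graph backwards from $v$. The result is a tree with $p_R(v)$ leaves. Its binary vertices are copies of members of $J_R(v)$, and each member has a copy. This gives (1), and (2) is immediate.

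For (3), let the \emph{rank} of a node be the largest number of nodes in a chain ending there. Ranks do not decrease along paths. We prove by induction on the rank $r$ of $v$ that $p_R(v)\le(|J_R(v)|+1)^r$.

Stop the unfolding at nodes of rank less than $r$. A live node of rank $r$ has at most one path to $v$, since otherwise $v$ would have rank more than $r$. So the truncated tree contains each member of $J_R(v)$ at most once as a binary vertex, and has at most $|J_R(v)|+1$ leaves. Each leaf is a source, or a node $u$ of smaller rank with $J_R(u)\subseteq J_R(v)$. In both cases it contributes at most $(|J_R(v)|+1)^{r-1}$ paths. \qed
\end{proof}

\subsection{The two obstructions}

The order $\prec_R$ detects a word being joined to a copy of itself. A word can also grow because it is the bound of a loop that accumulates data.

\begin{definition}
Let $c\ge1$. We write $u\feeds v$ if there are a loop $\ell$ with $b(\ell)=u$ and a routing $R$ such that more than $c$ iterations of $\ell$ contain a member of $J_R(v)$.
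\end{definition}

Everything inside an iteration is executed after the bound of its loop. Hence $u\feeds v$ implies that $u$ is produced strictly before $v$. A \emph{$\feeds$-chain} is a sequence $v_0\feeds v_1\feeds\cdots\feeds v_K$. Its nodes are distinct, and its links may use different routings.

Consider the following conditions on $\Pi$.
\begin{description}
\item[(D)] There is $d$ such that, in every plan and for every routing $R$, each $\prec_R$-chain has at most $d$ nodes.
\item[(F)] There is $c$ such that, in every plan, each $\feeds$-chain has at most $c$ nodes.
\end{description}
These conditions range over all plans and do not mention sizings.

\begin{proposition}\label{prop:upper}
If {\rm(D)} and {\rm(F)} hold with $d$ and $c$, then $S(n)\le q_c(n)$, where
\[
q_0(n)=0,\qquad q_j(n)=n\,\bigl(|\Pi|\,(c+n+q_{j-1}(n))^h+1\bigr)^d .
\]
\end{proposition}
\begin{proof}
Fix a plan and an admissible $n$-sizing $s$. We show by induction on $j\ge1$ that $s(v)\le q_j(n)$ whenever all $\feeds$-chains ending in $v$ have at most $j$ nodes.

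Take $R$ with $s(v)\le n\,p_R(v)$, by Lemma~\ref{lem:routing}, and put $B=c+n+q_{j-1}(n)$. In any loop $\ell$, at most $B$ iterations meet $J_R(v)$. Indeed, if more than $c$ do, then $b(\ell)\feeds v$. In that case $j>1$, and $s(b(\ell))\le q_{j-1}(n)$ by the induction hypothesis. By admissibility $\ell$ has length at most $B$.

A join of the plan is determined by its position in $\Pi$ and by the choice of an iteration in each of at most $h$ nested loops, from the outermost inwards. Therefore $|J_R(v)|\le|\Pi|\,B^h$, and Lemma~\ref{lem:paths}(3) gives $s(v)\le q_j(n)$. \qed
\end{proof}

For the lower bounds we use the equivalence between MSO and deterministic bottom-up tree automata. Routings and sets of nodes are treated as additional labels. By Lemma~\ref{lem:mso}, both $\prec_R$ and $J_R$ are MSO-definable. A context of an accepted tree can be repeated if the automaton has the same state at its root and at its hole.

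\begin{proposition}\label{prop:lowerD}
If {\rm(D)} fails, there is $C$ such that $S(Cm)\ge2^{m-1}$ for all $m\ge1$.
\end{proposition}
\begin{proof}
Take an automaton accepting the plans labelled with a routing $R$ and a set $X$ of nodes that is totally ordered by $\prec_R$. It accepts trees with $X$ arbitrarily large. If $X$ is large enough, the number of members of $X$ below a position takes more values along some branch than the automaton has states. So there is a repeatable context that meets $X$.

Let $C$ be the size of this tree. Using $m$ copies of the context gives a plan of size at most $Cm$ with a chain of at least $m$ nodes. By Lemma~\ref{lem:paths}(2), its last node $v$ has $p_R(v)\ge2^{m-1}$. The function $p_R$ is a $Cm$-sizing. It is admissible because no loop is longer than $Cm$. \qed
\end{proof}

\begin{proposition}\label{prop:lowerF}
If {\rm(F)} fails, then for every $K\ge1$ there is $C$ such that $S(KC\tau)\ge\tau^K$ for all integers $\tau\ge1$.
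\end{proposition}
\begin{proof}
Consider trees labelled with routings $R_1,\dots,R_K$, sets $Z_1,\dots,Z_K$ and marks $\ell_1,\dots,\ell_K,v_K$. Take an automaton that checks the following.
\begin{itemize}
\item The tree is a plan, and each mark is carried by exactly one position.
\item Each $\ell_t$ is an executed loop, and $v_K$ is a node.
\item $Z_t\subseteq J_{R_t}(v_t)$ for $1\le t\le K$, where $v_t$ stands for $b(\ell_{t+1})$ when $t<K$.
\end{itemize}
Choose $c$ larger than $K$ and than the number of states. As (F) fails, some plan has a chain $v_0\feeds\cdots\feeds v_K$. Let $\ell_t$ and $R_t$ witness its $t$-th link, and put $Z_t=J_{R_t}(v_t)$. The labelled tree is accepted. Let $C$ be its size.

In the loop $\ell_t$, write $Q_i$ for the subterm that starts with $\kw{let}\ x=P_i$. More than $c$ of the iterations $P_i$ meet $Z_t$. For two of them, say $i<i'$, the automaton has the same state at $Q_i$ and at $Q_{i'}$. The context $E_t$ between these positions consists of the iterations $i,\dots,i'-1$ with their $\kw{let}$s. It is repeatable and it meets $Z_t$.

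Since repeating $E_t$ preserves acceptance, $E_t$ contains no mark. It follows that the contexts $E_t$ are pairwise disjoint. Indeed, if two of them met, one would contain the root of the loop of the other, which is marked.

Now replace each $E_t$ by $\tau^{t-1}$ copies of itself. The new tree is accepted. In it $|Z_t|\ge\tau^{t-1}$, so Lemma~\ref{lem:paths}(1) gives $p_{R_t}(v_t)\ge\tau^{t-1}$. The loop $\ell_t$ has length at most $C\tau^{t-1}$. Every other loop has kept its length or is a copy of a loop of the original tree, so its length is at most $C$.

Put $n=KC\tau$ and
\[
s=C\tau\,(p_{R_1}+\dots+p_{R_K}).
\]
By Lemma~\ref{lem:routing}(2) this is an $n$-sizing, and $s(v_t)\ge C\tau^t$ for $1\le t\le K$. For $t<K$, the loop $\ell_{t+1}$ thus has length at most $s(v_t)=s(b(\ell_{t+1}))$. All remaining loops, $\ell_1$ included, have length at most $n$. So $s$ is admissible, and $S(n)\ge s(v_K)\ge\tau^K$. \qed
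\end{proof}

\subsection{The decision procedure}

We use the following result of Colcombet and L\"oding \cite{CL10}. Let $\varphi(c)$ be a sentence over finite ranked trees, built as in MSO with additional atoms $|X|\le c$. Assume that these atoms occur only under an even number of negations. Then it is decidable whether some integer $c$ makes $\varphi(c)$ true in every tree.

\begin{theorem}\label{thm:main}
A program is generically polynomial if and only if it satisfies {\rm(D)} and {\rm(F)}. This is decidable. In the positive case one can compute polynomials bounding the data and the time of all its runs.
\end{theorem}
\begin{proof}
The equivalence follows from Propositions~\ref{prop:upper}, \ref{prop:lowerD} and~\ref{prop:lowerF}.

Condition (D) asks for $d$ such that every tree satisfies: ``if the tree is a plan, then for all $R$, every set $X$ totally ordered by $\prec_R$ has $|X|\le d$''. This sentence has the required form.

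For (F), the relation $u\feeds u'$ says that there exist $\ell$, $R$ and a set $Z$ of iterations of $\ell$, all meeting $J_R(u')$, with $b(\ell)=u$ and $\neg(|Z|\le c)$. Its reflexive and transitive closure $v\feeds^* v'$ is expressed by
\[
\forall Y\,\bigl[\bigl(v\in Y\wedge\forall u,u'\,(u\in Y\wedge u\feeds u'\to u'\in Y)\bigr)\to v'\in Y\bigr].
\]
Here $\feeds$ occurs under two negations. Since $\feeds$ is acyclic, a chain of more than $c$ nodes exists exactly when there is a set $X$ with $\neg(|X|\le c)$ whose members are pairwise comparable for $\feeds^*$. In this statement every cardinality atom is under an odd number of negations. Its negation, restricted to plans, has the required form. So (F) is decidable too.

For fixed $c$ and $d$ the two sentences are ordinary MSO sentences, whose validity is decidable. When (D) and (F) hold we can therefore find $c$ and $d$ by search. Proposition~\ref{prop:upper} and Remark~\ref{rem:time} then give the polynomials. \qed
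\end{proof}

\section{Compilation into Soft lambda-calculus}\label{sec:compile}

We use the system ISALF of \cite{BM04}. It is second-order affine logic with recursive types, in which $\te$, $\pl$ and $1$ are definable. We need two rules for the modality, multiplexing and promotion:
\[
\frac{x_1:A,\dots,x_r:A,\ \Gamma\vdash t:B}{y:\bs A,\ \Gamma\vdash \kw{let}\ y\ \kw{be}\ \bs x\ \kw{in}\ t[x/x_1,\dots,x/x_r]:B}
\qquad
\frac{x:A\vdash t:B}{y:\bs A\vdash \kw{let}\ y\ \kw{be}\ \bs x\ \kw{in}\ \bs t:\bs B}
\]
The term $\kw{let}\ \bs u\ \kw{be}\ \bs x\ \kw{in}\ t$ reduces to $t[u/x]$. Reduction is confluent, and reduction sequences have polynomial length at each fixed depth \cite{BM04}.

Represent $\Sigma$ by a finite sum of copies of $1$, and take the two list types of \cite{BM04}:
\[
W=\forall\alpha.\ \bs(\Sigma\fm\alpha\fm\alpha)\fm\alpha\fm\alpha,
\qquad
L=\mu X.\ 1\pl(\Sigma\te X).
\]
A word $w$ is represented in $W$ by its iterator $\underline w$. The type $L$ has affine constructors and case analysis. Let $A^*$ be the type $A$ with $L$ in place of $\D$.

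\begin{theorem}\label{thm:compile}
Suppose that, for every $w$, all words in the run of $\Pi$ on $w$ are shorter than $(|w|+2)^k$. From $\Pi$ and $k$ one can build a closed soft term of type $\bs^eW\fm L$, for some $e$, which maps $\bs^e\underline w$ to the result of $\Pi$ on $w$. The construction is compositional and sends subterms of type $A$ to terms of type $A^*$.
\end{theorem}
\begin{proof}
Every term we build may have one extra free variable, its \emph{clock}, of type $\bs^eW$ for some $e$. The clock will receive $\bs^e\underline w$. Multiplexing with $r=1$ raises $e$ by one, and a further multiplexing merges several clocks of the same type. So any finite number of terms can share one clock.

\emph{Repetition.} Let $t:A\fm A$ have its clock as only free variable. Promoting $\lambda a.t$ gives a term of type $\bs(\Sigma\fm A\fm A)$. Passing it to another clock, of type $W$, gives a term that applies $t$ exactly $|w|$ times. We compose this with two more copies of $t$ and merge the clocks. After doing this $k$ times we obtain a term $\mathit{rep}(t):A\fm A$ that applies $t$ exactly $m=(|w|+2)^k$ times. Its only free variable is again a clock.

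\emph{Operations on words.} Consider the affine map on $L\te L$ that moves the first letter of one list to the front of the other, and does nothing if there is no such letter. Its repetition reverses one list onto the other, and two such reversals give concatenation. Letters can be duplicated by case analysis. So the same method copies a list, by moving each letter onto two lists which are then reversed. Lexicographic comparison repeats a map that compares and removes two first letters and records the outcome in a flag. These terms are correct on lists shorter than $m$. A cut is a case analysis on $L$, and $\inp$ is a clock applied to the constructors of $L$.

\emph{Translation.} We define $M^*$ by induction on $M$. The constructs for $\fm$, $\te$ and $\pl$ are kept, and the operations on words are replaced by the terms above. A variable of type $\D$ needed by several immediate subterms is copied first.

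For $\iter(M,N,x.P)$ of type $A$, let $z_1,\dots,z_r$ be the free variables of $P$ other than $x$. Define a map $t$ on $L\te L^{\te r}\te A^*$. If the first list is empty, $t$ returns its argument. Otherwise it removes one letter from that list, copies the components $z_1,\dots,z_r$, and replaces the last component $x$ by $P^*$. The only free variable of $t$ is its clock. The translation applies $\mathit{rep}(t)$ to $M^*\te z_1\te\cdots\te z_r\te N^*$ and keeps the last component.

\emph{Correctness.} Give all clocks their value, and present the evaluation of $\Pi$ with environments. A word is represented by its list, and pairs and injections componentwise. A closure is represented by the translation of its abstraction, with the representation of its environment substituted.

We claim that if $M$ evaluates to $V$ during the run on $w$, then $M^*$ with its environment substituted reduces to the representation of $V$. The proof is by induction on the evaluation. The affine constructs are immediate. The operations on words are correct because all words are shorter than $m$. For an iteration whose bound has length $j<m$, the first $j$ applications of $t$ perform the $j$ steps, by the induction hypothesis. The others leave the state unchanged. Abstracting the clock of $\Pi^*$ gives the required term. \qed
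\end{proof}

\begin{corollary}
Every generically polynomial program can be effectively compiled into Soft lambda-calculus. Allowing auxiliary letters, these programs compute exactly the polynomial time functions on words.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} provides the exponent $k$ needed by Theorem~\ref{thm:compile}, and a polynomial bound on time.

Conversely, keep the state and the two halves of the tape of a Turing machine in three words. A transition cuts and tests these words and joins boundedly many letters to them, without copying them. In a generic run it adds $O(n)$ to their total length. Enclose it in $j$ nested loops with bound $\inp\cdot a\cdot a$. This performs $(|w|+2)^j$ transitions, and $S(n)=O(n^{j+1})$. \qed
\end{proof}

\section{Examples and limits}\label{sec:examples}

\subsection{Insertion sort}

The algorithm is written with its two nested recursions and no auxiliary counter:
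\[
\begin{array}{l}
\mathit{insert}(y,l)\ =\ \kw{let}\ \tup{r,y,s}=\iter\bigl(l,\ \tup{l,y,\varepsilon},\ \tup{r,y,s}.\\
\qquad\qquad \lt{\tup{z,r'}}{\cut\,r}\\
\qquad\qquad \kw{if}\ y\le z\ \kw{then}\ \tup{r',z,s\cdot y}\ \kw{else}\ \tup{r',y,s\cdot z}\bigr)\ \kw{in}\ s\cdot y\\[4pt]
\mathit{sort}(l)\ =\ \kw{let}\ \tup{r,s}=\iter\bigl(l,\ \tup{l,\varepsilon},\ \tup{r,s}.\\
\qquad\qquad \lt{\tup{z,r'}}{\cut\,r}\tup{r',\mathit{insert}(z,s)}\bigr)\ \kw{in}\ s
\end{array}
\]
In a generic run, the total length of the components of each accumulator never increases. So $\mathit{sort}(\inp)$ is generically polynomial, and Theorem~\ref{thm:compile} produces a soft term for it. This depends on the rule for cuts. If both pieces could be as long as the operand, the generic runs would be exponential.

Growth can be mixed with such computations. Consider the higher-order programs
\[
\bigl(\iter(\inp,\ \lambda x.x,\ f.\ \lambda x.\,\mathit{sort}(f\;G))\ \ \inp\bigr),
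\]
in which data cross the iterations in both directions.
\begin{itemize}
\item For $G=x\cdot\inp$ we have $S(n)=O(n^2)$, although words grow and are then used as bounds.
\item For $G=x\cdot x$, condition (D) fails.
\item For $G=\iter(x,\varepsilon,y.\,y\cdot\inp)$, condition (D) holds, since no word is joined to a copy of itself. Condition (F) fails.
\end{itemize}

\subsection{A finer semantics is undecidable}

The generic semantics grants length $n$ to a letter and $n$ iterations to any loop. Call \emph{fine} the variant in which a letter yields $1$ and $\iter(m,V,x.P)$ unrolls at most $m$ times.

\begin{theorem}\label{thm:undec}
It is undecidable whether the numbers in the fine runs of a program are polynomially bounded. This holds for first-order programs without cuts.
\end{theorem}
\begin{proof}
We use the imperative notation of \cite{BJK08}, with the variables gathered in a tuple. Here $\kw{loop}\ X\ \{\dots\}$ runs its body at most $X$ times, and a test serves as a nondeterministic choice.

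A \emph{reset net} has finitely many places and an initial marking. A transition removes prescribed tokens, and is enabled only if they are present. It then empties some places and adds prescribed tokens. It is undecidable whether the set of reachable markings is finite \cite{DFS98}.

Use one variable for each place. To simulate a transition, first set $G:=1$. Then, for each token to be removed from a place $X$, execute
\[
\begin{array}{l}
T:=0;\ \ \kw{loop}\ X\ \{T:=G\};\ \ G:=T;\\
Y:=0;\ \ Z:=0;\ \ \kw{loop}\ X\ \{Z:=Y;\ Y:=Y+1\};\ \ X:=Z .
\end{array}
\]
Finally set the emptied places to $0$, and execute $X:=X+G$ for each token to be added to a place $X$.

If $G=0$ at the end, no place has increased. If $G=1$, each removal found a positive value and decreased it. The transition was then enabled, and the new values are at most those given by firing it. Firing is monotone, so the values between two transitions are always dominated by a reachable marking. On the other hand, running all loops in full simulates an enabled transition exactly.

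The program sets $N:=\inp$, loads the initial marking and simulates at most $N$ transitions, chosen freely. It stores the total number of tokens in $U$. It then sets $V:=N$ and executes $\kw{loop}\ U\ \{V:=V\times N\}$, where the product is a loop of additions.

If every reachable marking has at most $B$ tokens, all numbers are $O(n^{B+1})$. Otherwise, for every $K$, a marking with at least $K$ tokens can be reached in at most $n$ transitions once $n$ is large enough. Then $V$ reaches $n^{K+1}$. So the program is polynomially bounded exactly when the net has finitely many reachable markings. \qed
\end{proof}

\section{Conclusion and future work}

We have obtained two results on the questions raised in \cite{BM04}.
\begin{itemize}
\item For affine higher-order structural recursion, a polynomial bound on the data suffices for a compositional translation into Soft lambda-calculus.
\item In the generic semantics this condition is decidable, with no further approximation. It fails only through unbounded chains of duplications or of accumulating loops.
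\end{itemize}
The exactness is relative to the generic semantics. A program that is polynomial only because of the contents of its words, or because a letter is short, may be rejected. Theorem~\ref{thm:undec} shows that the obvious way of being more precise loses decidability.

Three questions remain. Our procedure goes through MSO, and we give no elementary bound on its cost. The polynomial it returns is not tight, and one would like the exact degree, as obtained at first order in \cite{BH20}. Finally, Lemma~\ref{lem:mso} depends on affinity, and we do not know whether Theorem~\ref{thm:main} extends to programs that copy functions.

\newpage
\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Proof of Lemma~\ref{lem:mso}}\label{app:mso}

\begin{proof}
Resolutions form a regular set of trees, since they are generated by a finite grammar read off $\Pi$. Fix a resolution.

\emph{Ports.} A \emph{port} is an occurrence of a subformula in the type of a subterm or of a bound variable. The \emph{main port} is the whole type. Types range over a finite set, so there are boundedly many ports at each position of the tree.

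A subformula is \emph{negative} in a formula if it lies to the left of an odd number of arrows, and \emph{positive} otherwise. Let $X$ and $Y$ be two occurrences of the same formula. The \emph{wire} $X\Rightarrow Y$ consists of an arc from each positive subformula of $X$ to its counterpart in $Y$, and an arc from each negative subformula of $Y$ to its counterpart in $X$. We draw the following wires, writing a term or variable for its type.
\begin{itemize}
\item From each bound variable to each of its occurrences.
\item For $\lambda x.M:A\fm B$, the wires $A\Rightarrow x$ and $M\Rightarrow B$.
\item For $(M\,N)$ with $M:A\fm B$, the wires $N\Rightarrow A$ and $B\Rightarrow(M\,N)$.
\item For $\tup{M,N}:A\te B$, the wires $M\Rightarrow A$ and $N\Rightarrow B$.
\item For $\kw{left}\,M:A\pl B$, the wire $M\Rightarrow A$, and symmetrically for $\kw{right}$.
\item For $\lt{\tup{x,y}}{M}N$ with $M:A\te B$, the wires $A\Rightarrow x$ and $B\Rightarrow y$, and a wire from $N$ to the whole term.
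\item For $\lt{\kw{left}\,x}{M}N$ with $M:A\pl B$, the wire $A\Rightarrow x$ and a wire from $N$ to the whole term, and symmetrically for $\kw{right}$.
\end{itemize}
Each arc connects ports at the same or adjacent positions, or at a binder and one of its occurrences. So arcs, and reachability along arcs, are MSO-definable.

Every port has at most one incoming arc. The only case to check is a negative port of a bound variable. Such a variable is not of type $\D$, so it has at most one occurrence.

Call \emph{producers} the main ports of abstractions, injections, constants and joins, and the two components of the type of each cut. No arc enters a producer. Hence each port is reachable from at most one producer.

\emph{Origins.} During evaluation, tag each number with the producer that created it, and regard its port as reachable from that producer. Consider a step that contracts a $\beta$-redex, or a $\kw{let}$ on a pair or on a matching injection. By the list above, each connection created by the substitution, or by putting the contractum in place of the redex, abbreviates a path that existed before the step. Only numbers are copied, and they keep their tags. A step that evaluates a constant, a join or a cut only puts tagged numbers at the corresponding producers.

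By induction on the steps, whenever a subterm evaluates to a number, an abstraction or an injection, its main port is reachable in the initial resolution from the producer of that value. By uniqueness, this producer is the only one from which the port is reachable. So origins are given by reachability. The same holds for the abstraction called by an executed application, and for the injection examined by a $\kw{let}$.

\emph{Executed occurrences.} Let $E$ be the least set of occurrences with the following two properties.
\begin{itemize}
\item $E$ contains every occurrence that is not under an abstraction.
\item Suppose that $(M\,N)$ is in $E$ and that the main port of $M$ is reachable from that of $\lambda x.P$. Then $E$ contains every occurrence in $P$ that is not under a further abstraction.
\end{itemize}
The set $E$ is MSO-definable. By induction on the evaluation, every executed occurrence belongs to $E$.

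If the resolution is a plan, its evaluation runs to completion, and every executed application is eventually contracted. The executed occurrences then have both properties, so they are exactly the members of $E$. In this case no $\kw{let}$ in $E$ examines a term whose producer is the wrong injection. If the resolution is not a plan, the $\kw{let}$ at which evaluation stops is in $E$ and does examine such a term.

Being a plan is therefore MSO-definable. On plans, $E$ and reachability define the nodes, the flow graph and $b$. \qed
\end{proof}

\end{document}
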